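\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathrm O}
\newcommand{\POmega}{\mathrm P\Omega}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Fusion systems on a Sylow $2$-subgroup of $\Omega_8^+(2)$]
{A short classification of the saturated fusion systems on a Sylow
$2$-subgroup of $\Omega_8^+(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

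\begin{abstract}
Let $\F$ be a saturated fusion system with $O_2(\F)=1$ on a Sylow $2$-subgroup
of $\Omega_8^+(2)$. Stroth has shown that $O^{2'}(\F)$ is realized by
$\Omega_8^+(2)$ or by $\POmega_8^+(3)$. We give a short and elementary proof.
\end{abstract}

Let $G$ be a simple group of Lie type in characteristic $p$. A conjecture of
Parker and Semeraro \cite[Conjecture 2]{PS} predicts that, apart from
$\mathrm{PSp}_4(p^a)$ and finitely many further exceptions, every saturated
fusion system $\F$ with $O_p(\F)=1$ on a Sylow $p$-subgroup of $G$ comes from a
group between $G$ and $\Aut(G)$. Lie rank two was treated by van Beek
\cite{vB}, and the Sylow $2$-subgroup of $\mathrm L_5(2)$ by Oliver and Ventura
\cite{OV}. The reduced indecomposable systems on $2$-groups of order at most
$2^{10}$ were found by computer in \cite{AOV,BGLB}.

A Sylow $2$-subgroup $S$ of $\Omega_8^+(2)$ has order $2^{12}$. It is one of
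the exceptions, being also a Sylow $2$-subgroup of $\POmega_8^+(3)$. The
following two statements are due to Stroth \cite{St}; what is new here is the
proof.

\begin{theorem*}
Let $S$ be a Sylow $2$-subgroup of $\Omega_8^+(2)$ and let $\F$ be a saturated
fusion system on $S$ such that $O_2(\F)=1$. Then $O^{2'}(\F)$ is isomorphic to
the $2$-fusion system of one of the groups $\Omega_8^+(2)$, $\POmega_8^+(3)$.
\end{theorem*}

\begin{corollary*}
Every reduced fusion system on $S$ is realized by $\Omega_8^+(2)$ or by
$\POmega_8^+(3)$.
\end{corollary*}

In \cite{St} the essential subgroups are found with the help of Bender's
theorem on strongly embedded subgroups and the amalgams of Goldschmidt and Fan.
The fusion system is then recognized through Onofrei's parabolic systems and,
in one case, Kantor's $2$-adic building. We need none of this, and no computer.
Our tools are the basic theory of fusion systems, textbook group theory, and
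the shape of one maximal subgroup in each of the two groups to be recognized.

Here is an outline. We have $S=Q\rtimes A$, where $Q$ is extraspecial of order
$2^9$, $A$ is elementary abelian of order $8$, and $Q/Z(Q)$ is the regular
module for $A$. Given an essential subgroup $E$ and a normal subgroup $N$ of
$S$, we compare $N\cap E$ with a conjugate that meets it as much as possible
(Lemma~\ref{lem:key}). For $N=Q$ this leads to a single count, which shows that
either $Q\le E$ or $E$ is one particular maximal subgroup $P$
(Section~\ref{sec:ess}). The essential subgroups containing $Q$ are then read
off inside $\Out(Q)$. In Section~\ref{sec:aut} we show that automorphisms of
$S$ move the automizers of all these subgroups simultaneously into a fixed
position. Thus $O^{2'}(\F)$ depends only on the number of essential subgroups.
That number is four or five, and the two groups supply one example of each
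(Section~\ref{sec:F}).

Lemma~\ref{lem:key} and the count adapt to essential subgroups a weak closure
argument of the kind used by Goldschmidt \cite[Corollary 4]{Go}. Normalizing
automizers by automorphisms of $S$ is the method of \cite{OV,AOV}. The
subgroups of $S$ that we single out, the list of essential subgroups, and the
idea of Lemma~\ref{lem:three} all appear in \cite{St}, but no result of that
paper is assumed.

\section{Preliminaries}

In this section $\F$ is a saturated fusion system on an arbitrary finite
$2$-group $S$. Terminology follows \cite{AKO}. Maps act on the right,
$[x,y]=x^{-1}x^y$, and $c_w$ is conjugation by $w$. Recall that a group of
automorphisms of a $2$-group $E$ is a $2$-group if it centralizes the factors
of a normal series of $E$ or of $E/E'$. Since normalizers grow in $2$-groups,
for subgroups $E,N$ of $S$ we have
\begin{equation}\label{eq:grow}
\text{if $E$ normalizes $N$ and $N\not\le E$, then $N\cap N_S(E)\not\le E$.}
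\end{equation}

Let $E$ be essential and put $\Gamma=\Aut_\F(E)$. Then $C_S(E)\le E$, and
$\Aut_S(E)$ is a Sylow $2$-subgroup of $\Gamma$. It lies in a subgroup
$M<\Gamma$ such that $M/\Inn(E)$ is strongly $2$-embedded in $\Out_\F(E)$. For
$w\in N_S(E)\setminus E$ the $2$-element $c_w$ is not inner, so $M$ is the only
conjugate of $M$ containing $c_w$. Every $2$-subgroup of $\Gamma$ lies in a
conjugate of $M$. Hence, for such $w$ and all $\gamma\in\Gamma\setminus M$,
\begin{equation}\label{eq:se}
c_w\notin M^\gamma,\qquad c_w\notin O_2(\Gamma),\qquad
\gen{c_w,c_w^\gamma}\text{ is not a $2$-group.}
\end{equation}

\begin{lemma}\label{lem:key}
Let $E$ be essential, $N\unlhd S$ and $X=N\cap E$. Assume that $N'$ lies in
every $\Gamma$-conjugate of $X$. Choose $\gamma\in\Gamma\setminus M$ with
$|X\cap X^\gamma|$ maximal, and put $Y=X^\gamma$ and $D=X\cap Y=N\cap Y$. If
$y\in Y\setminus D$ and $[y,E]\le D$, then
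\[X=\{v\in N\mid [v,y]\in D\}.\]
\end{lemma}

\begin{proof}
As $N'\le D\le N$ and $D\unlhd E$, we have $D\unlhd NE$. So the right-hand side
is a subgroup $N_1$, the preimage of $C_{N/D}(y)$. It contains $X$ because
$[X,Y]\le D$, and $E$ normalizes it because $[y,E]\le D$.

Suppose $N_1\ne X$. By \eqref{eq:grow} there is $w\in N_1\cap N_S(E)$ outside
$E$. Then $c_w$ normalizes $D\gen y$, so $Y\cap Y^w\ge D\gen y>D$. On the other
hand $\delta=\gamma c_w\gamma^{-1}\notin M$ by \eqref{eq:se}, and
$(X\cap X^\delta)^\gamma=Y\cap Y^w$. This contradicts the choice of $\gamma$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $E$ be essential and let $N\unlhd S$ be elementary abelian. Then $N\le E$,
or $C_N(y)\le E$ for some involution $y\in E$.
\end{lemma}

\begin{proof}
Assume $N\not\le E$, take $w\in N\cap N_S(E)$ outside $E$, and use the notation
of Lemma~\ref{lem:key}. If $Y=X$, then $c_w$ and $c_w^\gamma$ both centralize
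$X$ and $E/X$, against \eqref{eq:se}. So $Y/D$ is a nontrivial normal subgroup
of $E/D$. Apply Lemma~\ref{lem:key} to some $y\in Y\setminus D$ with
$yD\in Z(E/D)$.
\end{proof}

Let $\F_0$ be the fusion system on $S$ generated by the groups
$O^{2'}(\Aut_\F(E))$ with $E$ essential.

\begin{lemma}\label{lem:F0}
Assume that all essential subgroups are normal in $S$.
\begin{itemize}
\item[(a)] $\F$ is generated by $\F_0$ and $\Aut_\F(S)$.
\item[(b)] Let $J\le S$ be $\Aut_\F(S)$-invariant. If every essential $E$
contains $J$ and $O^{2'}(\Aut_\F(E))$ normalizes $J$, then $J\unlhd\F$.
\item[(c)] If $\F_0$ is saturated, then $\F_0=O^{2'}(\F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be essential. By the Frattini argument and the extension axiom,
$\Aut_\F(E)$ is generated by $O^{2'}(\Aut_\F(E))$ and restrictions of elements
of $\Aut_\F(S)$. Now $\F$ is generated by the automizers of $S$ and of the
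essential subgroups \cite[Theorem I.3.5]{AKO}, and a subgroup that lies in all
these subgroups and is invariant under their automizers is normal in $\F$
\cite[Proposition I.4.5]{AKO}. This gives (a) and (b).

As $\Aut_\F(S)$ normalizes $\F_0$, part (a) shows that every $\F$-isomorphism
$R\to R_1$ carries $\Aut_{\F_0}(R)$ to $\Aut_{\F_0}(R_1)$. Taking $R_1=R$, and
then $R_1$ fully normalized, we see that $\Aut_{\F_0}(R)$ is normal of odd
index in $\Aut_\F(R)$. So $\F_0$ contains $O^{2'}(\Aut_\F(R))$ for all
$R\le S$. Since $O^{2'}(\F)$ is the smallest saturated subsystem with this
property \cite[Theorem I.7.7]{AKO}, (c) follows.
\end{proof}

\section{The Sylow $2$-subgroup of $\Omega_8^+(2)$}

View $\Omega_8^+(2)$ as the Chevalley group $D_4(2)$, with central simple root
$\alpha_0$ and further simple roots $\alpha_1,\alpha_2,\alpha_3$. The maximal
parabolic subgroup obtained by deleting $\alpha_0$ is $Q\rtimes\SL_2(2)^3$.
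Here $Q$ is generated by the root elements for the eight roots
$\alpha_0+\sum_{i\in J}\alpha_i$, $J\subseteq\{1,2,3\}$, and the root element
$z$ for the highest root. The Weyl involutions $a_1,a_2,a_3$ of the three
factors generate a Sylow $2$-subgroup $A$ of $\SL_2(2)^3$, which permutes the
eight roots regularly. Two of these roots add up to a root exactly when
$s=a_1a_2a_3$ interchanges them. So the commutator formula gives
\[S=Q\rtimes A,\qquad Q=\gen{x_g\mid g\in A},\qquad Z:=Z(Q)=\gen z,\]
where the $x_g$ are involutions with
\[x_g^{\,a}=x_{ga}\ \ (a\in A),\qquad [x_g,x_{gs}]=z,\qquad
[x_g,x_h]=1\ \ (h\ne gs).\]
The group $Q$ is extraspecial of order $2^9$, and $C_S(Q)=Z$.

We identify $V=Q/Z$ with the group algebra $\FF_2[A]$ by $x_gZ\mapsto g$, and
write bars for images in $V$. With $t_i=1+a_i$ we have
$V=\FF_2[t_1,t_2,t_3]/(t_1^2,t_2^2,t_3^2)$; the same holds for any basis of
$A$. The augmentation ideal $I$ and its powers $I^2,I^3$ have dimensions
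$7,4,1$. For $C\le A$ we have $\dim C_V(C)=8/|C|$, and $C_V(A)=I^3$. For
$1\ne a\in A$ put
\[V_a=V(1+a)=[V,a]=C_V(a).\]
Then $V_a\cap V_b=V(1+a)(1+b)$ has dimension $2$ for $a\ne b$.

Squaring in $Q$ gives a quadratic form $q$ on $V$, with polar form
$\beta(u,v)=\sum_g u_gv_{gs}$, and $\Out(Q)=\OO(V)$. We regard $A$ as a
subgroup of $\OO(V)$. Put $A^*=A\setminus\gen s$, the set of the six elements
$a_i$ and $a_ia_j$ ($i\neq j$). From $q(v(1+a))=\beta(v,va)$ we get
\begin{equation}\label{eq:q}
q(V_a)=0\ \text{ for }a\in A^*,\qquad I=\{v\in V\mid q(v(1+s))=0\}.
\end{equation}
Also $I^\perp=I^3$.

\medskip\noindent
{\bf Notation.} $Q_a$, $Q_0$, $U$, $Z_2$ are the preimages in $Q$ of $V_a$,
$I$, $I^2$, $I^3$, respectively. We put $P=C_S(Z_2)$, and $W_a=Q_a\gen a$ for
$a\in A^*$.

\begin{lemma}\label{lem:W}
\begin{itemize}
\item[(a)] $V$ is the only abelian subgroup of order $2^8$ in $S/Z$. So $Q$ is
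characteristic in every subgroup of $S$ that contains it.
\item[(b)] The six groups $W_a$ are normal in $S$, and they are precisely the
elementary abelian subgroups of order $64$ in $S$.
\item[(c)] Every involution $y\in S$ satisfies $|C_{W_b}(y)|\ge16$ for all
$b\in A^*$.
\end{itemize}
\end{lemma}

\begin{proof}
An abelian subgroup of $S/Z$ with image $C\ne1$ in $A$ has order at most
$|C|\,2^{8/|C|}\le32$, and order $32$ requires $|C|=2$. This gives (a), since
overgroups of $Q$ have centre $Z$.

For $a\in A^*$ the group $Q_a$ is elementary abelian by \eqref{eq:q}, and $a$
fixes its generators $z$ and $x_gx_{ga}$. So $W_a$ is elementary abelian of
order $64$. It is normal as $Q_a\unlhd S$ and $[S,a]\le Q_a$. Conversely, an
elementary abelian $W$ of order $64$ cannot lie in $Q$. By the bound above,
$WQ=Q\gen a$ and $W\cap Q=Q_a$ for some $a\ne1$, and $a\ne s$ by \eqref{eq:q}.
If $va$ is an involution with $v\in Q$, then $\bar v\in V_a$. Hence $W=W_a$,
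proving (b).

An involution in $Q$ centralizes at least $16$ elements of $Q_b$. An involution
$va\notin Q$ has $\bar v\in[V,a]$, so it is conjugate into $aZ$. Finally, $a$
centralizes $b$ and at least $8$ of the $32$ elements of $Q_b$. This is (c).
\end{proof}

\begin{lemma}\label{lem:P}
$P=Q_0A$ has index $2$ in $S$ and contains every involution of $S\setminus Q$.
The group $U=P'$ is elementary abelian, $C_S(U)=U$ and $Z(P/Z_2)=U/Z_2$. In
particular $P$ has class at most $3$.
\end{lemma}

\begin{proof}
We have $C_Q(Z_2)=Q_0$, and $A$ centralizes $Z_2$ because $Z_2\le W_a$ for all
$a\in A^*$. So $P=Q_0A$. As just seen, involutions outside $Q$ are conjugate
into $AZ\le P$. Since $P/U=I/I^2\times A$, $Q_0'=Z$ and $[I,A]=I^2$, we have
$P'=U$.

Any two of the three subspaces $Vt_it_j$ $(i<j)$, which span $I^2$, lie in a
common $V_{a_k}$. So $I^2$ is totally singular, and $U$ is elementary abelian
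with $C_Q(U)=U$. For $1\ne a\in A$ we have $I^2(1+a)=I^3$, whence $C_S(U)=U$.
Moreover $I(1+a)\not\le I^3$, and the elements $1+a$ represent the nonzero
cosets in $I/I^2$. This gives $Z(P/Z_2)=U/Z_2$.
\end{proof}

\section{The essential subgroups of $S$}\label{sec:ess}

From now on $\F$ is a saturated fusion system on this group $S$.

\begin{lemma}\label{lem:omega}
If $E$ is essential, then $\Omega:=\Omega_1(Z(E))\le Q$.
\end{lemma}

\begin{proof}
Suppose that $y\in\Omega\cap Qa$ with $1\ne a\in A$. Then $Q\cap E\le Q_a$.
Let $b\in A^*$, $b\ne a$. By Lemmas~\ref{lem:abelian} and~\ref{lem:W}(c),
$|E\cap W_b|\ge16$. The subgroup $E\cap Q_b$ has index at most $2$ in
$E\cap W_b$ and lies in the group $Q_a\cap Q_b$ of order $8$. Therefore
$Q_a\cap Q_b\le E$, and $E$ contains an element $e_b\in W_b\setminus Q$.

Choose $b,c\in A^*$ with $A=\gen{a,b,c}$. Then
$E=(Q\cap E)\gen{y,e_b,e_c}\le P$ and $EQ=S$, so $\Omega\cap Q=Z_2$. The space
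$\overline{Q\cap E}$ contains $(V_a\cap V_b)+(V_a\cap V_c)$, of dimension $3$,
so its centralizer in $A$ is $\gen a$. Hence $\Omega=Z_2\gen y$.

Take $v\in Q_0$ with $\bar v=1+c$ and put $w=[v,e_b]$. Then
$\bar w=(1+b)(1+c)\notin V_a$, so $w\in U\setminus E$. As
$[E,w]\le Z_2\le\Omega$, the element $w$ normalizes $E$. Since $P$ has class at
most $3$, the Jacobi identity
\[[v,e_b,y]\,[e_b,y,v]\,[y,v,e_b]=1\]
holds. Here $[e_b,y]=1$ and $[y,v]\in Q_a\cap Q_c\le E$, so $[w,y]\in E'$. Thus
$c_w$ centralizes both factors of the characteristic series
$E'\le\Omega E'\le E$. This puts $c_w$ in $O_2(\Aut_\F(E))$, against
\eqref{eq:se}.
\end{proof}

\begin{proposition}\label{prop:notQ}
If $E$ is essential and $Q\not\le E$, then $E=P$.
\end{proposition}

\begin{proof}
Put $X=Q\cap E$. By Lemma~\ref{lem:omega}, $Q'=Z\le\Omega\le X$, and $\Omega$
is characteristic in $E$. So Lemma~\ref{lem:key} applies with $N=Q$, and we
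adopt its notation. Put $z'=z^\gamma$. Then $z,z'\in\Omega\le D$ and
$Y'\le\gen{z'}$.

Suppose first that $Y=X$. Then $C_Q(z')\not\le E$. This is clear if $z'=z$;
otherwise $X'\le\gen z\cap\gen{z'}=1$, whereas $C_Q(z')$ is nonabelian. By
\eqref{eq:grow} some $w\in C_Q(z')\setminus E$ normalizes $E$. Now $c_w$ and
$c_w^\gamma$ both centralize the factors of
\[1\le\gen{z'}\le\gen{z,z'}\le X\le E,\]
against \eqref{eq:se}.

Hence $Y\ne D$. Let $y$ be any element of $Y\setminus D$, say $y\in Qa$ with
$1\ne a\in A$. As $S/Q$ is abelian, $[y,E]\le Q\cap Y=D$. By
Lemma~\ref{lem:key},
\[\overline X=\{v\in V\mid v(1+a)\in\overline D\}.\]
Multiplication by $1+a$ has kernel and image $V_a$. So $V_a\le\overline X$ and
$|\overline X|=16\,|\overline D\cap V_a|$. Also $[D,y]\le\gen{z'}$, so
$|\overline D:\overline D\cap V_a|\le|\gen{\overline{z'}}|\le2$. Therefore
\[8\ \ge\ |YQ:Q|\ =\ |Y:D|\ =\ |X:D|\ =\
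\frac{16}{|\overline D:\overline D\cap V_a|}\ \ge\ 8 .\]
It follows that $YQ=S$ and $z'\ne z$. As $E$ centralizes $z'$, we get
$\gen{z,z'}=Z_2$, so $E\le P$. Furthermore every $a\ne1$ occurs above, so
$\overline X\ge\sum_aV_a=I$. Thus $E=P$.
\end{proof}

We turn to the overgroups of $Q$. Put $H=\Out_\F(Q)\le\OO(V)$, so that $A$ is a
Sylow $2$-subgroup of $H$. Let $B\le A$. By Lemma~\ref{lem:W}(a) and the
extension axiom, the action on $V$ maps $\Aut_\F(QB)$ onto $N_H(B)$. The kernel
centralizes $Z$, $V$ and $QB/Q$. So it is a normal $2$-subgroup, lies in
$\Aut_S(QB)$, and equals $\Aut_Q(QB)$. Hence
\begin{equation}\label{eq:out}
\Aut_\F(QB)/\Aut_Q(QB)\cong N_H(B),\qquad \Out_\F(QB)\cong N_H(B)/B.
\end{equation}

\begin{lemma}\label{lem:H}
\begin{itemize}
\item[(a)] Let $B\le A$ with $|B|\ge4$, and let $1\ne T\le C_{\GL(V)}(B)$ have
odd order. Then $|B|=4$, $|T|=3$ and $C_V(T)=0$.
\item[(b)] No other element of $A$ is conjugate to $s$ in $H$, and
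$C_H(s)=N_H(A)$.
\item[(c)] For $a\in A^*$ the group $C_H(a)$ has an abelian normal
$2$-complement, which is inverted by $s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every nonzero $B$-invariant subspace meets $C_V(B)$ nontrivially. Applied
to $[V,\rho]$ for $1\ne\rho\in T$, this shows that $T$ is faithful on $C_V(B)$.
So $\dim C_V(B)=2$, $|T|=3$, and $T$ fixes no nonzero vector of $C_V(B)$.
Applied to $C_V(T)$, it now gives $C_V(T)=0$.

(b) By \eqref{eq:q}, $s$ is the only element $a\in A$ with $[V,a]$ not totally
singular. This gives the first claim and $N_H(A)\le C_H(s)$. Again by
\eqref{eq:q}, $C_H(s)$ normalizes $I$, hence $I^\perp=I^3$, and hence the
series $0<I^3<I(1+s)<V_s$. The group $A$ centralizes its factors, and
$V/V_s\cong V_s$ as $C_H(s)$-modules. So $A=O_2(C_H(s))$.

(c) By (b), an element of odd order in $C_H(\gen{a,s})$ normalizes $A$. It then
centralizes $A$, and is trivial by (a). So $C_H(a)\cap C_H(s)=A$, and $A$ is
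self-normalizing in $C_H(a)$. Burnside's transfer theorem gives a normal
$2$-complement, and $s$ acts on it without nontrivial fixed points.
\end{proof}

There are four subgroups $B\le A$ of order $4$ with $s\notin B$. For each of
them let $T_B$ be the largest normal subgroup of odd order in $C_H(B)$. By
Lemma~\ref{lem:H}, $C_H(B)=T_BA$, and $T_B$ has order $1$ or $3$ and is
inverted by $s$. Any two such $B$ share an element of $A^*$, so by
Lemma~\ref{lem:H}(c) \emph{the groups $T_B$ commute with one another}. Let
$\B=\B(\F)$ be the set of those $B$ for which $T_B\ne1$.

\begin{proposition}\label{prop:overQ}
The essential subgroups containing $Q$ are the groups $QB$ with $B\in\B$. For
$B\in\B$ we have $O^{2'}(N_H(B))=T_BA$.
\end{proposition}

\begin{proof}
Let $QB$ be essential, so that $N_H(B)/B$ has a strongly $2$-embedded subgroup.
If $s\in B$, then $N_H(B)\le C_H(s)=N_H(A)$ has a normal Sylow $2$-subgroup,
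which is impossible. So $s\notin B$. A group with a strongly $2$-embedded
subgroup has one class of involutions \cite[Theorem 9.2.1]{Gor}. By Burnside's
fusion lemma the involutions of $A/B$ are therefore conjugate under
$N_H(A)\cap N_H(B)$. This group fixes $sB$, so $|B|=4$.

Now let $|B|=4$ and $s\notin B$. As $A$ centralizes $B$, we have
$O^{2'}(N_H(B))=O^{2'}(C_H(B))=T_BA$. Thus $N_H(B)/B$ has a Sylow $2$-subgroup
of order $2$, and this is non-normal precisely when $T_B\ne1$. By
\eqref{eq:out}, that is the condition for $QB$ to be essential.
\end{proof}

In particular all essential subgroups are normal in $S$, and Lemma~\ref{lem:F0}
is available. If $E$ is essential, then $\Aut_\F(E)$ permutes the groups $W_a$
contained in $E$, and its Sylow $2$-subgroup $\Aut_S(E)$ fixes each of them.
Hence
\begin{equation}\label{eq:W}
O^{2'}(\Aut_\F(E))\text{ normalizes every }W_a\le E.
\end{equation}

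\section{The automizers of the essential subgroups}\label{sec:aut}

We compare $\F$ with a second saturated fusion system $\F'$ on $S$, whose data
carry a prime.

\begin{lemma}\label{lem:TB}
If $|\B|=|\B'|\ge3$, then some automorphism of $S$ carries $\B$ to $\B'$ and
the groups $T_B$ to the corresponding groups for $\F'$.
\end{lemma}

\begin{proof}
Take distinct $B_1,B_2,B_3\in\B$ and let $T_{B_i}=\gen{\rho_i}$. The $B_i$ do
not cover $A$, so they intersect trivially. Thus $A$ has a basis $b_1,b_2,b_3$
with $B_i=\gen{b_j\mid j\ne i}$. The three groups
$\gen{\rho_i,b_i}\cong\SL_2(2)$ commute with one another, and
$1+\rho_i+\rho_i^2=0$ on $V$ by Lemma~\ref{lem:H}(a). So $V$ is an
$8$-dimensional module for $M_2(\FF_2)^{\otimes3}=M_8(\FF_2)$. In other words,
it is the tensor product of the three natural modules.

The same holds for $\F'$, so some $g\in\GL(V)$ conjugates each $\rho_i,b_i$ to
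$\rho_i',b_i'$. An absolutely irreducible module over $\FF_2$ has at most one
nondegenerate invariant quadratic form. Hence $g\in N_{\OO(V)}(A)$; in
particular $g$ fixes $s$.

Suppose that $\B$ has a fourth member $B_4$. The $\rho_i$ generate the
commutative algebra $\FF_4^{\otimes3}\cong\FF_4^4$, and $V$ is its regular
module. So their centralizer $T$ in $\GL(V)$ has order $3^4$. As
$T_{B_4}\le C_T(B_4)$, Lemma~\ref{lem:H}(a) gives $T_{B_4}=C_T(B_4)$. The same
holds for $\F'$, so $g$ matches the fourth groups as well.

Finally lift $g$ to $\hat g\in\Aut(Q)$. Then $A$ and $A^{\hat g}$ are
complements to $\Inn(Q)\cong V$ in $\Inn(Q)A$. Since $V$ is free,
$H^1(A,V)=0$, and we may choose $\hat g$ to normalize $A$. It then extends to
$S=Q\rtimes A$.
\end{proof}

\begin{lemma}\label{lem:QB}
For $B\in\B$ the group $O^{2'}(\Aut_\F(QB))$ is determined by $B$ and $T_B$.
\end{lemma}

\begin{proof}
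Put $E=QB$ and let $\Lambda$ be the preimage of $T_B$ under
$\Aut(E)\to\GL(V)$. An automorphism that is trivial on $V$ is inner on $Q$, and
the automorphisms that are trivial on $Q$ form the group $\Hom(E/Q,Z)$. The
latter is centralized by $\Lambda$, since $\Lambda$ centralizes $E/Q$ and $Z$.
If $\rho\in\Aut_\F(E)$ is an element of order $3$ lying over $T_B$, we obtain
$\Lambda=\Aut_Q(E)\gen\rho\times\Hom(E/Q,Z)$. By \eqref{eq:out} and
Proposition~\ref{prop:overQ},
\[O^{2'}(\Aut_\F(E))=\Aut_S(E)\gen\rho=\Aut_S(E)\,O^2(\Lambda).\qedhere\]
\end{proof}

It remains to treat $P$. Let $\Sigma$ be the group of automorphisms of $P$
which normalize each $W_a$. It contains the group $K=\Hom(P/U,Z_2)$ of
automorphisms $x\mapsto x\,f(xU)$. The groups $W_a\cap W_b$ $(a\ne b)$ have
order $8$, generate $U$, and intersect in $Z_2$. So $\Sigma$ normalizes $U$ and
$Z_2$ and centralizes $U/Z_2$.

\begin{lemma}\label{lem:Sigma}
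As a $\Sigma$-module, $P/U$ is the direct sum of three copies of $Z_2$.
Moreover $C_\Sigma(Z_2)=\Inn(P)K$.
\end{lemma}

\begin{proof}
Commutation gives a $\Sigma$-homomorphism $P/U\to\Hom(U/Z_2,Z_2)$. It is
injective because $C_P(U)=U$, and both groups have order $64$. This proves the
first claim.

Consequently each $\alpha\in C_\Sigma(Z_2)$ centralizes $P/U$, and defines a
homomorphism $f_\alpha\colon P/U\to U/Z_2$ by $xU\mapsto[x,\alpha]Z_2$. The map
$\alpha\mapsto f_\alpha$ is a homomorphism with kernel $K$. By
Lemma~\ref{lem:P} the inner automorphisms give $64$ different $f_\alpha$. We
show that there are no more.

Write $P/U=A\times I/I^2$, and identify the second factor with $A$ by
$a\mapsto1+a+I^2$. On either factor $f_\alpha$ is a homomorphism
$\varphi\colon A\to I^2/I^3$. It is determined by the bilinear form
$(a,b)\mapsto\varphi(a)(1+b)\in I^3$. For $a\in A^*$ both copies of $a$ lie in
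$W_aU/U$, so $\varphi(a)$ is represented in $V_a$, and the form vanishes at
$(a,a)$. As $A^*$ contains all $a_i$ and $a_ia_j$, the form is alternating.
This leaves $8$ choices on each factor.
\end{proof}

Let $L=\Hom(S/Q,Z)$, regarded as the group of the $8$ automorphisms of $S$ that
are trivial on $Q$.

\begin{lemma}\label{lem:Delta}
If $P$ is essential in $\F$ and in $\F'$, then $\Delta=O^{2'}(\Aut_\F(P))$ and
$\Delta'=O^{2'}(\Aut_{\F'}(P))$ are conjugate under $L$.
\end{lemma}

\begin{proof}
Denote images in $\Out(P)$ by tildes, and let $\Out_S(P)=\gen t$. By
\eqref{eq:W}, $\Delta\le\Sigma$. By Lemma~\ref{lem:Sigma},
$\tilde\Sigma/\tilde K$ embeds in $\Aut(Z_2)\cong\SL_2(2)$. As
$O_2(\tilde\Delta)=1$, the group $\tilde\Delta$ is a complement to $\tilde K$
in $\tilde\Sigma$, isomorphic to $\SL_2(2)$. So $\tilde\Delta=\Theta\gen t$,
where $\Theta$ is a Sylow $3$-subgroup of $\tilde\Sigma$ normalized by $t$.
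Likewise $\tilde\Delta'=\Theta'\gen t$.

We count such Sylow subgroups. By Lemma~\ref{lem:Sigma},
$K\cong\End(Z_2)^3$ as a $\Theta$-module, so $|[K,\Theta]|=2^6$. The subgroup
$K\cap\Inn(P)\cong U/Z_2$ is centralized by $\Theta$. Hence
$R=[\tilde K,\Theta]$ also has order $2^6$. Now $R$ permutes the Sylow
$3$-subgroups of $\tilde\Sigma$ regularly, and for $k\in R$ the group
$\Theta^k$ is normalized by $t$ exactly when $k^t=k$. As $R$ is a sum of three
natural $\tilde\Delta$-modules, there are $|C_R(t)|=8$ such subgroups.

Restriction embeds $L$ in $K$, and $L$ fixes $t$. So $L$ permutes these $8$
subgroups. If $\lambda\in L$ normalizes $\Theta$, then
$[\tilde\lambda,\Theta]\le\tilde K\cap\Theta=1$, and $\Theta$ centralizes
$\lambda|_P$ by coprime action. The image of the corresponding homomorphism
$P/U\to Z_2$ is then a $\Theta$-invariant subgroup of $Z$, so $\lambda=1$.
Thus $L$ is transitive on the $8$ subgroups, and carries $\Theta$ to $\Theta'$.
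\end{proof}

\section{The fusion system $\F$}\label{sec:F}

\begin{proposition}\label{prop:unique}
If $P$ is essential in $\F$ and in $\F'$ and $|\B|=|\B'|\ge3$, then
$\F_0\cong\F_0'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:TB} we may conjugate $\F$ so that both systems have the same
set $\B$ and the same groups $T_B$. Conjugating further by $L$, which is
trivial on $V$, does not disturb this. So by Lemma~\ref{lem:Delta} we may also
assume $\Delta=\Delta'$. By Propositions~\ref{prop:notQ} and~\ref{prop:overQ}
and Lemma~\ref{lem:QB}, the systems $\F_0$ and $\F_0'$ now have the same
generators.
\end{proof}

\begin{lemma}\label{lem:three}
If $Z$ is not normal in $\F$, then $P$ is essential. If $O_2(\F)=1$, then in
addition $|\B|\ge3$.
\end{lemma}

\begin{proof}
If $P$ is not essential, then $Z$ is the centre of every essential subgroup,
and $Z\unlhd\F$ by Lemma~\ref{lem:F0}(b). If $|\B|\le2$, then some $a\in A^*$
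lies in every member of $\B$. Let $J$ be generated by the groups $W_a$ for all
such $a$. It is $\Aut_\F(S)$-invariant and lies in every essential subgroup. By
\eqref{eq:W} and Lemma~\ref{lem:F0}(b), $1\ne J\unlhd\F$.
\end{proof}

Put $G_3=\Omega_8^+(2)$ and $G_4=\POmega_8^+(3)$. We take two facts about $G_4$
from its list of maximal subgroups \cite{Atlas,Kl}. It contains $G_3$ with odd
index, so $S$ is a Sylow $2$-subgroup of both groups. And it has a maximal
subgroup of order $2^{12}3^4$ in which a central product of four copies of
$\SL_2(3)$ is normal of index $8$.

\begin{lemma}\label{lem:examples}
Let $\F=\F_S(G_k)$ with $k\in\{3,4\}$. Then $P$ is essential, $|\B|=k$ and
$\F=\F_0$.
\end{lemma}

\begin{proof}
All root elements of $G_3$ are conjugate. So $Z$ is not normal in $\F$, and $P$
is essential by Lemma~\ref{lem:three}.

For $k=3$ we have $H\cong\SL_2(2)^3$. For $k=4$ choose the above maximal
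subgroup to contain $S$. It has a normal extraspecial subgroup of order $2^9$,
which is $Q$ by Lemma~\ref{lem:W}(a); so it is $N_{G_4}(Q)$. In both cases
$H=TA$ with $T$ normal and elementary abelian of order $3^k$.

By Lemma~\ref{lem:H}(a),(b) we have $C_H(s)=N_H(A)=A\times C_T(A)=A$. So $s$
inverts $T$, and the nontrivial eigenspaces of $A$ on $T$ are the groups $T_B$
with $B\in\B$. Hence $|\B|=k$. Finally $\Aut_\F(S)=\Inn(S)$ by \eqref{eq:out},
so $\F=\F_0$ by Lemma~\ref{lem:F0}(a).
\end{proof}

\begin{proof}[Proof of the Main Theorem and the Corollary]
Let $O_2(\F)=1$. By Lemma~\ref{lem:three}, $P$ is essential and $k=|\B|$ is $3$
or $4$. By Proposition~\ref{prop:unique} and Lemma~\ref{lem:examples},
$\F_0\cong\F_S(G_k)$. In particular $\F_0$ is saturated, so
$O^{2'}(\F)=\F_0\cong\F_S(G_k)$ by Lemma~\ref{lem:F0}(c). If $\F$ is reduced,
then $O_2(\F)=1$ and $\F=O^{2'}(\F)$, which gives the Corollary.
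\end{proof}

\end{document}
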